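\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\HH}{\mathsf{HH}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\im}{\mathsf{Im}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\Der}{\mathsf{Der}_0}
\newcommand{\Aut}{\mathsf{Aut}_0}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\tor}{\mathfrak{t}}

\title{A necessary and sufficient condition for the conjugacy of maximal
diagonalizable subalgebras of the first Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

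\begin{abstract}
Let $Q$ be a finite connected quiver without oriented cycles and let $k$ be an
algebraically closed field. We give a combinatorial condition on $Q$ and on the
characteristic of $k$ which holds if and only if the maximal diagonalizable
subalgebras of $\HH^1(A)$ are conjugate for every algebra $A$ with ordinary
quiver $Q$. When $Q$ has no multiple arrows, the same condition is necessary and
sufficient for the quiver of homotopy relations of every such $A$ to have a
unique source, and it provides a universal grading. The condition is void in
characteristic zero. For an individual algebra, possibly with oriented cycles,
we reach the same conclusions under optimal bounds on the characteristic.
\end{abstract}

\section*{Introduction}

Let $A$ be a basic connected finite dimensional algebra over an algebraically
closed field $k$ of characteristic $p\geqslant0$, with ordinary quiver $Q$ and
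radical $\rr$. Each presentation $\nu\colon kQ\twoheadrightarrow A$ determines a
homotopy relation $\sim_\nu$ on the walks of $Q$ and a fundamental group
$\pi_1(\nu)$ (\cite{MP}). It also determines an embedding
$\theta_\nu\colon\Hom(\pi_1(\nu),k^+)\hookrightarrow\HH^1(A)$ (\cite{AP,PS}),
whose image consists of classes of diagonalizable derivations (\cite{FGM}). All
these objects depend on $\nu$, and one would like to single out a best
presentation.

For $Q$ without oriented cycles, Le Meur arranged the homotopy relations of $A$
into a quiver $\Gamma$ and considered two hypotheses:
\begin{enumerate}
\item[($H_1$)] $p=0$ and $Q$ has no double bypass (hence no multiple arrows);
\item[($H_2$)] $A$ is monomial and $Q$ has no multiple arrows.
\end{enumerate}
Under either of them he proved that $\Gamma$ has a unique source and that $A$
has a universal cover (\cite{L2,L3}). He deduced that the maximal diagonalizable
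subalgebras of $\HH^1(A)$ are the $\im(\theta_\nu)$ such that $\sim_\nu$ is this
source, and that they are conjugate under automorphisms of $A$
(\cite[Thm.~1]{L1}).

Later, Briggs and Rubio y Degrassi showed that, for any finite dimensional
algebra, each maximal diagonalizable subalgebra is of the form $\im(\theta_\nu)$,
where $\nu$ may be non admissible (\cite{BR}). They also observed that for $p=0$
conjugacy follows from the conjugacy of maximal tori in the group of outer
automorphisms (\cite[Sect.~3]{BR}). Two questions remain. The first is conjugacy
for $p>0$, where a derivation need not be tangent to the automorphism group. The
second, in any characteristic, is the uniqueness of the source in the presence
of double bypasses. It concerns gradings by non abelian groups, to which the
theory of maximal tori does not apply.

We study the following properties of $A$.
\begin{enumerate}
\item[($i$)] $\Gamma$ has a source $\sim_0$ such that the maximal diagonalizable
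subalgebras of $\HH^1(A)$ are exactly the $\im(\theta_\nu)$ with
${\sim_\nu}={\sim_0}$.
\item[($ii$)] Any two maximal diagonalizable subalgebras of $\HH^1(A)$ are
conjugate under an automorphism of $A$.
\item[($iii$)] $\Gamma$ has a unique source $\sim_0$, and it is contained in
every homotopy relation of $A$. Moreover, if ${\sim_\nu}={\sim_0}$, then for
every group grading of $A$ there is an automorphism $\psi$ of $A$ such that
$\psi\nu$ maps the arrows to homogeneous elements.
\end{enumerate}
In our gradings the radical is homogeneous and the chosen idempotents have
trivial degree. Through the correspondence between gradings and Galois coverings
(\cite{CM}), property ($iii$) is the universal property studied in \cite{L2,L3}.

Suppose that $Q$ has no oriented cycles. A \emph{bypass} $(\alpha,u)$ consists of
an arrow $\alpha$ and a parallel path $u\neq\alpha$. A \emph{substitution} in a
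path replaces an arrow $\alpha$ by such a path $u$. A \emph{chain} is a sequence
of successive substitutions in which no arrow is reintroduced after it has been
removed. The \emph{depth} $h(w)$ of a path $w$ is the largest length of a chain
starting at $w$. Our hypothesis is:
\begin{enumerate}
\item[($H$)] $p=0$, or $h(u)+h(v)<p$ for every path $vu$ such that
$h(u)\geqslant1$ and $h(v)\geqslant1$.
\end{enumerate}
For instance, if $p>0$ and $Q$ has no double bypass, then ($H$) says that no path
contains $p$ arrows having a bypass.

\begin{Thm}\label{thm1}
Let $Q$ be a finite connected quiver without oriented cycles.
\begin{enumerate}
\item[(a)] If ($H$) holds, then every algebra with ordinary quiver $Q$ satisfies
($i$) and ($ii$). It also satisfies ($iii$) if $Q$ has no multiple arrows.
\item[(b)] If ($H$) fails, then some algebra with ordinary quiver $Q$ satisfies
neither ($i$) nor ($ii$), and its quiver $\Gamma$ has at least two sources.
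\end{enumerate}
\end{Thm}

Thus, among quivers without multiple arrows, ($H$) is the exact replacement for
($H_1$). In particular double bypasses are harmless in characteristic zero. For
$p=0$, property ($ii$) is due to \cite{BR} and ($i$) follows easily from it, so
the new part in that case is ($iii$).

Our second theorem has hypotheses on $A$ rather than on $Q$, and allows oriented
cycles. When $Q$ has oriented cycles, ``source of $\Gamma$'' is to be read as
``homotopy relation of $A$ which is minimal for inclusion''. We write
$d=\max_{x,y}\dim e_yAe_x$ for the largest entry of the Cartan matrix.

\begin{Thm}\label{thm2}
Assume that $p=0$ or that one of the following holds:
\begin{enumerate}
\item[($C_1$)] $3d\leqslant 2p+1$;
\item[($C_2$)] $\dim Ae_x<p$ for every vertex $x$;
\item[($C_3$)] $Q$ has neither loops nor multiple arrows, and $\rr^{p+2}=0$.
\end{enumerate}
Then $A$ satisfies ($i$) and ($ii$), and also ($iii$) if $Q$ has no multiple
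arrows. For every prime $p$, the bounds on $d$, on $\dim Ae_x$ and on the Loewy
length are optimal.

Properties ($i$) and ($ii$) also hold, for any $p$, if $A$ is monomial and $Q$
has no oriented cycles.
\end{Thm}

An example of Geiss and de la Pe\~na shows that ($iii$) can fail for quivers with
multiple arrows, even for $p=0$ (Example~\ref{ex:GP}). We do not classify the
quivers with multiple arrows for which $\Gamma$ always has a unique source. Nor
do we give an analogue of Theorem~\ref{thm1} for quivers with oriented cycles
when $p>0$.

Section~1 fixes the notation and reduces ($i$) and ($ii$) to a statement on
derivations. Section~2 deals with truncated exponentials. In Section~3 we make
two gradings compatible by successive approximations, which gives ($iii$).
Section~4 treats conjugacy for arbitrary quivers, and Section~5 constructs the
counterexamples. The theorems are proved in Section~6.

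\section{Preliminaries}

\subsection{Presentations and gradings}

Paths are composed from right to left. Fix a complete set $(e_x)_{x\in Q_0}$ of
primitive orthogonal idempotents of $A$, let $E=\bigoplus ke_x$, and let
$\Aut(A)$ be the group of automorphisms fixing each $e_x$. A \emph{presentation}
is a surjection $\nu\colon kQ\to A$ with admissible kernel which maps the trivial
path at $x$ to $e_x$. It amounts to lifting a basis of each $e_y(\rr/\rr^2)e_x$
to $e_y\rr e_x$.

A \emph{minimal relation} of an admissible ideal $I$ is a non zero linear
combination of paths which lies in $I$ and has no proper non empty subsum in $I$.
The \emph{homotopy relation} $\sim_I$ is the smallest equivalence relation on
walks which is compatible with concatenation, cancels $\alpha\alpha^{-1}$ and
$\alpha^{-1}\alpha$, and identifies the paths occurring in a same minimal
relation. We write $\sim_\nu$ for $\sim_{\Ker(\nu)}$. The classes of closed walks
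at a base vertex form the group $\pi_1(\nu)$. Composing $\nu$ with a
\emph{dilatation}, that is, rescaling the arrows, does not change $\sim_\nu$. If
$\rr^\ell=0$, then a minimal relation with several terms involves only paths of
length less than $\ell$. So $A$ has finitely many homotopy relations.

A map $\chi$ from $Q_1$ to a group extends multiplicatively to walks and grades
$kQ$. Since $I$ is spanned by its minimal relations,
\begin{equation}\label{eq:hom}
I\text{ is $\chi$-homogeneous}\iff\chi\text{ is constant on the classes of }\sim_I.
\end{equation}
Fix a walk $\gamma_x$ from the base vertex to each vertex $x$. For
$\alpha\colon x\to y$, set
$\chi_\nu(\alpha)=[\gamma_y^{-1}\alpha\gamma_x]\in\pi_1(\nu)$. Two parallel walks
have the same image under $\chi_\nu$ exactly when they are $\sim_\nu$-equivalent.
Hence
\begin{equation}\label{eq:incl}
\Ker(\mu)\text{ is $\chi_\nu$-homogeneous}\iff{\sim_\mu}\subseteq{\sim_\nu}.
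\end{equation}

A \emph{grading} of $A$ is a grading by a group such that $\rr$ is homogeneous
and the $e_x$ have trivial degree. A presentation is \emph{homogeneous} for it if
the images of the arrows are. Such presentations exist, and their kernels are
homogeneous for the resulting degrees of the arrows. Conversely, $\nu$ and
$\chi_\nu$ define a grading of $A$, which we call the \emph{$\nu$-grading}.

\subsection{The quiver $\Gamma$}

Let $Q$ have no oriented cycles. For a bypass $(\alpha,u)$ and $\tau\in k$, the
\emph{transvection} $\varphi_{\alpha,u,\tau}$ is the automorphism of $kQ$ which
adds $\tau u$ to $\alpha$ and fixes the other arrows. The vertices of $\Gamma$ are
the homotopy relations of $A$. There is an arrow ${\sim_I}\to{\sim_J}$ when $I$
and $J$ are kernels of presentations such that $J=\varphi_{\alpha,u,\tau}(I)$,
$\alpha\not\sim_Iu$ and $\alpha\sim_Ju$ (\cite{L2}). By \eqref{eq:incl},
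\begin{equation}\label{eq:transv}
J=\varphi_{\alpha,u,\tau}(I)\ \text{ and }\ \alpha\sim_Ju\quad\Longrightarrow\quad
{\sim_I}\subseteq{\sim_J}.
\end{equation}
So the arrows of $\Gamma$ are strict inclusions, and a minimal homotopy relation
is a source.

\subsection{Diagonalizable subalgebras}

Let $\Der(A)$ be the Lie algebra of derivations vanishing on $E$. Its quotient by
the inner derivations that it contains is $\HH^1(A)$ (\cite{PS}). The semisimple
part of an element of $\Der(A)$ lies in $\Der(A)$, because its generalized
eigenspaces multiply like the components of a $k^+$-graded algebra. A
\emph{torus} is a subspace of $\Der(A)$ consisting of commuting diagonalizable
derivations. A subalgebra of $\HH^1(A)$ is \emph{diagonalizable} if it is the
image of a torus. This gives the same maximal diagonalizable subalgebras as in
\cite{L1} and \cite[Sect.~2]{BR}.

Given $\nu$, let $\tor_\nu$ be the torus of all derivations having every
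$\nu(\alpha)$ as an eigenvector. Its elements are the maps
$D_\chi\colon\nu(u)\mapsto\chi(u)\nu(u)$, where $\chi\colon Q_1\to k^+$ is
constant on the classes of $\sim_\nu$. The map $\theta_\nu$ sends $f$ to the class
of $D_{f\circ\chi_\nu}$. It is injective (\cite{AP,PS}), and its image is the
image of $\tor_\nu$. For $\psi\in\Aut(A)$ we have $\Ker(\psi\nu)=\Ker(\nu)$ and
$\tor_{\psi\nu}=\psi\tor_\nu\psi^{-1}$.

If $Q$ has no oriented cycles, the inner derivations in $\Der(A)$ are those given
by elements of $E$. They are central and lie in every $\tor_\nu$. In that case
the full preimage of a diagonalizable subalgebra is a torus.

The next lemma is essentially in \cite[Prop.~2.6]{L1} and \cite[Sect.~2]{BR}.

\begin{lem}\label{lem:rad}
Assume that $Q$ has no loops, or that $p=0$, or that $p>d$. Then $\Der(A)$
preserves $\rr$. Hence the weight spaces of a torus form a grading, and every
torus lies in some $\tor_\nu$.
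\end{lem}
\begin{proof}
A derivation $D\in\Der(A)$ preserves each $e_yAe_x$, and this space lies in $\rr$
if $x\neq y$. So it suffices to consider the image $a\in e_x\rr e_x$ of a loop.
We have $a^d=0$, so $0=D^d(a^d)\equiv d!\,D(a)^d$ modulo $\rr$. Thus
$D(a)\in\rr$. For the last assertion, take a homogeneous presentation.
\end{proof}

\begin{lem}\label{lem:red}
Assume that $\Der(A)$ preserves $\rr$ and that its maximal tori are conjugate
under $\Aut(A)$. Then ($ii$) holds, and ($i$) holds for some minimal homotopy
relation $\sim_0$.
\end{lem}
\begin{proof}
Every diagonalizable subalgebra lies in the image of a maximal torus. These
images are conjugate, so they have the same dimension and are exactly the maximal
diagonalizable subalgebras. This proves ($ii$). Write one of them as
$\im(\theta_\mu)$ and choose a minimal homotopy relation
${\sim_0}\subseteq{\sim_\mu}$. If ${\sim_\nu}={\sim_0}$, then $\pi_1(\nu)$ surjects
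onto $\pi_1(\mu)$, so $\dim\im(\theta_\nu)\geqslant\dim\im(\theta_\mu)$ and
$\im(\theta_\nu)$ is maximal. The other maximal ones are the
$\im(\theta_{\psi\nu})$ with $\psi\in\Aut(A)$, and ${\sim_{\psi\nu}}={\sim_0}$.
\end{proof}

\subsection{Depth}

\begin{lem}\label{lem:depth}
Assume that $Q$ has no oriented cycles. Then $h(vu)=h(v)+h(u)$ for every path
$vu$. If $\alpha$ is one of exactly $q$ parallel arrows, then
$h(\alpha)\geqslant q-1$, and $h(\alpha)\geqslant q+h(u)$ for every path $u$ of
length at least $2$ parallel to $\alpha$.
\end{lem}
\begin{proof}
No arrow lies both on a path parallel to $u$ and on a path parallel to $v$. So a
chain starting at $vu$ is a shuffle of a chain starting at $u$ and a chain
starting at $v$, and conversely. Starting at $\alpha$, one may pass through the
$q-1$ other parallel arrows, then pass to $u$, and continue with any chain
starting at $u$.
\end{proof}

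\section{Truncated exponentials}

Let $\Exp(t)=\sum_{0\leqslant n<p}t^n/n!$, the sum being infinite if $p=0$. Set
\[
S(\xi,\eta)=\Exp(\xi)\Exp(\eta)-\Exp(\xi+\eta)
=\sum_{\substack{0<i,j<p\\ i+j\geqslant p}}\frac{\xi^i\eta^j}{i!\,j!},
\]
so that $S=0$ if $p=0$. It is classical that $S$ is the obstruction for the
truncated exponential of a derivation to be an automorphism (see \cite{AM}). We
need a version of this fact for maps which are only approximately derivations.
We begin with a special case of the weak Lefschetz property for monomial complete
intersections (see \cite{Co}), for which we give a direct proof.

\begin{lem}\label{lem:wlp}
Let $d\geqslant1$ and $3d\leqslant2p+1$. Then $d<p$, and every form of degree at
least $p$ in $k[\xi,\eta]$ lies in the ideal $(\xi^d,\eta^d,(\xi+\eta)^d)$.
\end{lem}
\begin{proof}
The inequality $d<p$ is clear. Let $\lambda$ be a linear form on the forms of
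degree $p$ which vanishes on the ideal. Write
$\lambda(\xi^i\eta^{p-i})=(-1)^if(i)$ for $0\leqslant i\leqslant p$. Since
$\lambda$ kills the multiples of $(\xi+\eta)^d$, the $d$-th finite differences of
$f$ vanish. By Newton's interpolation formula, $f$ is given by a polynomial over
$k$ of degree less than $d$. Also $f(i)=0$ for $i\geqslant d$ and for
$i\leqslant p-d$. Modulo $p$, these are the $2(p-d)+1\geqslant d$ consecutive
integers from $-(p-d)$ to $p-d$. So the polynomial has at least $d$ distinct
roots, and $\lambda=0$.
\end{proof}

Let $W$ be a finite dimensional $E$-bimodule and let $M(W)$ be the space of
bimodule maps $W\otimes_EW\to W$. A bimodule automorphism $\varphi$ of $W$ acts on
$M(W)$ by $(\varphi*m)(a,b)=\varphi\,m(\varphi^{-1}a,\varphi^{-1}b)$. A bimodule
endomorphism $X$ defines three commuting operators:
\[
(\xi m)(a,b)=m(Xa,b),\qquad(\eta m)(a,b)=m(a,Xb),\qquad(\zeta m)(a,b)=Xm(a,b).
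\]
We set $X\cdot m=(\zeta-\xi-\eta)m$. This vanishes exactly when $X$ is a
derivation for $m$.

\begin{lem}\label{lem:exp}
Let $X$ be nilpotent and let $m\in M(W)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $S(\xi,\eta)m=0$;
\item[(b)] $X^d=0$ and $3d\leqslant2p+1$;
\item[(c)] $p>0$ and $\eta^j\zeta^lm=0$ whenever $j+l\geqslant p$.
\end{enumerate}
Then $\Exp(X)*m-m=(1+R)(X\cdot m)$, where $R$ is a polynomial in $\xi,\eta,\zeta$
without constant term.
\end{lem}
\begin{proof}
Let $L=\zeta-\xi-\eta$. We claim that $Sm=TLm$ for a polynomial $T$ without
constant term. In case (a), take $T=0$. In the other two cases, $m$ is killed by
the homogeneous ideal $\mathfrak a=(\xi^d,\eta^d,\zeta^d)$ or
$\mathfrak a=(\eta,\zeta)^p$ respectively. Each homogeneous component of $S$ has
degree at least $p$, so it lies in $\mathfrak a+(L)$. This follows from
Lemma~\ref{lem:wlp} in case (b), and from $\xi\equiv\zeta-\eta$ modulo $L$ in case
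(c). Hence $S\equiv TL$ modulo $\mathfrak a$, where the terms of $T$ have degree
at least $p-1\geqslant1$. This proves the claim.

Now $\Exp(\zeta)-\Exp(\xi+\eta)=UL$, where $U$ has constant term $1$. Therefore
\begin{align*}
\Exp(X)*m-m&=\Exp(\xi)^{-1}\Exp(\eta)^{-1}\bigl(\Exp(\zeta)-\Exp(\xi)\Exp(\eta)\bigr)m\\
&=\Exp(\xi)^{-1}\Exp(\eta)^{-1}(U-T)\,Lm.
\end{align*}
Since $\xi,\eta,\zeta$ are nilpotent, this has the required form.
\end{proof}

\section{Comparison of two gradings}

In this section $Q$ has no multiple arrows. We say that $p$ is \emph{suitable} if
$p=0$, or one of ($C_1$), ($C_2$), ($C_3$) holds, or $Q$ has no oriented cycles
and satisfies ($H$).

Exponentials and logarithms were already used in \cite{L2}, where the hypothesis
on double bypasses makes the transvections commute. Here we dispense with
commutativity by correcting two gradings one order at a time, in the manner of
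the proof of the Wedderburn--Malcev theorem.

\begin{prop}\label{prop:two}
Assume that $p$ is suitable. Consider two gradings of $A$, with homogeneous
presentations $\nu$ and $\mu$. Let $\chi(\alpha)$ and $\chi'(\alpha)$ be the
respective degrees of $\nu(\alpha)$ and $\mu(\alpha)$. Then there exist a
presentation $\nu'$ and $\psi\in\Aut(A)$ such that, for every arrow $\alpha$:
\begin{enumerate}
\item[-] $\nu'(\alpha)$ is homogeneous of degree $\chi(\alpha)$ for the first grading;
\item[-] $\psi\nu'(\alpha)$ is homogeneous of degree $\chi'(\alpha)$ for the second grading.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: a filtered model of $\rr$.} Let $\omega(u)=-h(u)$ if the hypothesis
in use is ($H$), and let $\omega(u)$ be the length of $u$ otherwise. In both cases
$\omega$ is additive, and $\omega(u)>\omega(\alpha)$ if $u$ has length at least $2$
and is parallel to the arrow $\alpha$. Let $F^n$ be the span of the $\nu(u)$ with
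$u$ non trivial and $\omega(u)\geqslant n$. Choose a set $B$ of non trivial paths
such that, for every $n$, the $\nu(u)$ with $u\in B$ and $\omega(u)\geqslant n$
form a basis of $F^n$. Necessarily $Q_1\subseteq B$. Let $W=kB$. It is an
$E$-bimodule, graded by $\chi$ and by $\chi'$.

Let $\mathfrak n$ be the nilpotent algebra of bimodule endomorphisms of $W$ which
raise $\omega$ by at least $1$. The series $\Exp(t)-1$ is invertible for
composition, so $\Exp\colon\mathfrak n\to1+\mathfrak n$ is bijective. Let
$M_N\subseteq M(W)$ consist of the maps which send each $u\otimes v$, for
$u,v\in B$, to a combination of paths $w$ with
$\omega(w)\geqslant\omega(u)+\omega(v)+N$. For $X\in\mathfrak n$, the operators
$\xi,\eta,\zeta$ map $M_N$ into $M_{N+1}$.

Lemma~\ref{lem:exp} applies to all $X\in\mathfrak n$ and $m\in M_0$. This is clear
if $p=0$. Under ($H$), note that $X^iu\neq0$ forces $h(u)\geqslant i$. So
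$m(X^iu,X^jv)=0$ when $i,j\geqslant1$ and $i+j\geqslant p$, and (a) holds. Under
($C_1$) we have $X^d=0$, so (b) holds. Under ($C_2$) or ($C_3$) we have
$\rr^{p+2}=0$, hence $M_p=0$, and (a) holds.

Call \emph{lifting} a map $\sigma=\nu\varphi\colon W\to\rr$ with
$\varphi\in1+\mathfrak n$. Let $m_\sigma\in M_0$ be the multiplication of $\rr$
transported to $W$ by $\sigma$. Then $m_{\sigma\varphi^{-1}}=\varphi*m_\sigma$, so
all the $m_\sigma$ are congruent modulo $M_1$. Since $Q$ has no multiple arrows,
we may compose $\mu$ with a dilatation and assume that
$\mu(\alpha)-\nu(\alpha)\in\rr^2$ for every arrow. Then
$\mu(u)-\nu(u)\in F^{\omega(u)+1}$ for every non trivial path $u$. Hence $\nu|_W$
and $\mu|_W$ are liftings. They are graded maps for the first and the second
grading respectively.

\emph{Step 2: successive approximations.} Let $\sigma$ and $\sigma'$ be liftings
which are graded for the first and the second grading respectively. Set
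$m=m_\sigma$ and $m'=m_{\sigma'}$, and suppose that $m'-m\in M_N$ with
$N\geqslant1$. We construct another such pair for which the difference lies in
$M_{N+1}$. All congruences below are modulo $M_{N+1}$.

Write elements of $\mathfrak n$ and of $M_0$ in the basis $B$. Let $P$ delete the
coefficients which do not respect the degree $\chi$, and let $P'$ do the same for
$\chi'$. These projections commute and preserve each $M_j$. We have $Pm=m$ and
$P'm'=m'$. Let $m_0$ be obtained from $m$ by deleting the coefficients which raise
$\omega$ by $N$ or more. It is also obtained in this way from $m'$, so
$Pm_0=P'm_0=m_0$. It follows that
\begin{equation}\label{eq:proj}
P(X\cdot m_0)=(PX)\cdot m_0\quad\text{and}\quad P'(X\cdot m_0)=(P'X)\cdot m_0
\qquad(X\in\mathfrak n).
\end{equation}
Indeed, changing one factor of a product in a group changes the product. So a
coefficient of $X$ which does not respect the degree contributes only to
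coefficients of $X\cdot m_0$ which do not respect it.

Choose $X\in\mathfrak n$ such that $\sigma'=\sigma\Exp(X)^{-1}$. By
Lemma~\ref{lem:exp}, we have $X\cdot m=(1+R)^{-1}(m'-m)$. Thus
$X\cdot m_0\equiv X\cdot m\equiv m'-m$. Set $Y=PX$ and $Z=P'(1-P)X$. By
\eqref{eq:proj},
\begin{align*}
Y\cdot m&\equiv Y\cdot m_0\equiv P(m'-m),\\
Z\cdot m'&\equiv Z\cdot m_0\equiv P'(1-P)(m'-m)=(1-P)(m'-m).
\end{align*}
The last equality holds because $(1-P)m=0$ and $P'm'=m'$. In particular
$Y\cdot m$ and $Z\cdot m'$ lie in $M_N$. Applying Lemma~\ref{lem:exp} twice more,
we get
\[
\Exp(Y)*m\equiv m+P(m'-m)=m'-(1-P)(m'-m)\equiv\Exp(-Z)*m'.
\]
Since $Y$ respects $\chi$ and $Z$ respects $\chi'$, the liftings
$\sigma\Exp(Y)^{-1}$ and $\sigma'\Exp(-Z)^{-1}$ form the required pair.

\emph{Step 3: conclusion.} We have $M_N=0$ for large $N$, so we reach a pair with
$m_\sigma=m_{\sigma'}$. Then $\sigma'\sigma^{-1}$, extended by the identity of $E$,
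is an automorphism $\psi$ of $A$. Since $\sigma(\alpha)-\nu(\alpha)\in\rr^2$, the
formula $\nu'(\alpha)=\sigma(\alpha)$ defines a presentation, and
$\psi\nu'(\alpha)=\sigma'(\alpha)$.
\end{proof}

\begin{prop}\label{prop:univ}
Assume that $p$ is suitable. Then $A$ has a homotopy relation $\sim_0$ contained
in all the others. If ${\sim_\nu}={\sim_0}$, then for every grading there exists
$\psi\in\Aut(A)$ such that $\psi\nu$ is homogeneous.
\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:two} to the $\nu$-grading and the $\mu$-grading of any
two presentations. The ideal $\Ker(\nu')=\Ker(\psi\nu')$ is homogeneous for
$\chi_\nu$ and for $\chi_\mu$. By \eqref{eq:incl}, the relation $\sim_{\nu'}$ is
contained in $\sim_\nu$ and in $\sim_\mu$. As there are finitely many homotopy
relations, there is a least one.

Now let ${\sim_\nu}={\sim_0}$. Apply Proposition~\ref{prop:two} to the
$\nu$-grading and to the given grading, the latter with a homogeneous presentation
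$\mu$ and degrees $\chi'$. The element $\nu(\alpha)$ has degree $\chi_\nu(\alpha)$,
so it is a combination of elements $\nu'(u)$ with $u\sim_0\alpha$. For these paths
$u\sim_\mu\alpha$, hence $\chi'(u)=\chi'(\alpha)$ by \eqref{eq:hom}. So
$\psi\nu(\alpha)$ is homogeneous of degree $\chi'(\alpha)$.
\end{proof}

A source of $\Gamma$ need not be a minimal homotopy relation. The following lemma
bridges this gap. It holds in every characteristic.

\begin{lem}\label{lem:source}
Assume that $Q$ has no oriented cycles and that $\sim_\mu$ is a source of
$\Gamma$. If $\nu$ is homogeneous for the $\mu$-grading, then
${\sim_\nu}={\sim_\mu}$.
\end{lem}
\begin{proof}
After a dilatation, $\nu(\alpha)\equiv\mu(\alpha)$ modulo $\rr^2$, so $\nu(\alpha)$
has degree $\chi_\mu(\alpha)$. Hence $\nu=\mu\varphi$, where $\varphi(\alpha)-\alpha$
is a combination of paths $u\sim_\mu\alpha$ of length at least $2$. Composing
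$\varphi$ with transvections attached to the shortest of these paths removes them,
and introduces only longer ones. So $\varphi=\varphi_1\cdots\varphi_l$, where
$\varphi_i=\varphi_{\alpha_i,u_i,\tau_i}$ and $\alpha_i\sim_\mu u_i$.

Let $J_i=\Ker(\mu\varphi_1\cdots\varphi_i)$, so that $J_{i-1}=\varphi_i(J_i)$. Each
$J_i$ is $\chi_\mu$-homogeneous, so ${\sim_{J_i}}\subseteq{\sim_\mu}$. Suppose that
${\sim_{J_{i-1}}}={\sim_\mu}$. If $\alpha_i\not\sim_{J_i}u_i$, then $\Gamma$ has an
arrow ${\sim_{J_i}}\to{\sim_\mu}$, which is impossible. So $\alpha_i\sim_{J_i}u_i$,
and \eqref{eq:transv} applied to $\varphi_i^{-1}$ gives
${\sim_\mu}\subseteq{\sim_{J_i}}$. By induction, ${\sim_{J_l}}={\sim_\mu}$.
\end{proof}

As a by-product, one half of Le Meur's description needs no hypothesis on $p$.

\begin{prop}
Assume that $Q$ has no oriented cycles. If $\sim_\mu$ is any source of $\Gamma$,
then $\im(\theta_\mu)$ is a maximal diagonalizable subalgebra.
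\end{prop}
\begin{proof}
Let $\rho\colon\Der(A)\to k^{Q_1}$ give the eigenvalues on the lines
$e_y(\rr/\rr^2)e_x$. Its kernel consists of nilpotent derivations, so $\rho$ is
injective on tori. Let $D\in\Der(A)$. The part of $D$ which respects the
$\mu$-grading is a derivation, as in \eqref{eq:proj}. Its semisimple part $D'$
respects the grading, and $\rho(D')=\rho(D)$. So there is a homogeneous
presentation $\nu$ with $D'\in\tor_\nu$. By Lemma~\ref{lem:source},
$\rho(D)\in\rho(\tor_\nu)=\rho(\tor_\mu)$. Thus no torus has larger dimension than
$\tor_\mu$.
\end{proof}

\begin{ex}[\cite{GP}, see also \cite{L3}]\label{ex:GP}
Multiple arrows cannot be allowed in this section. Let $p\neq2$ and let $Q$ have
arrows $a,a'\colon1\to2$ and $b,b'\colon2\to3$. The ideals
$\langle ba',b'a\rangle$ and $\langle ba-b'a',\,ba'-b'a\rangle$ define isomorphic
algebras, with fundamental groups $\mathbb Z*\mathbb Z$ and
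$\mathbb Z/2\mathbb Z$. Neither homotopy relation identifies two parallel arrows,
so both are sources. The second one gives $\im(\theta_\nu)=0$, which is not
maximal.
\end{ex}

\section{Conjugacy of maximal tori}

We now allow multiple arrows. We regard $G=\Aut(A)$ as a reduced linear algebraic
group. Then $\Lie(G)\subseteq\Der(A)$, and the inclusion may be strict when $p>0$.
The next lemma adapts Chevalley's proof of the conjugacy of Cartan subalgebras.

\begin{lem}\label{lem:chev}
Assume that, for every maximal torus $\tor$, the non zero weight spaces of
$\ad\,\tor$ in $\Der(A)$ lie in $\Lie(G)$. Then the maximal tori are conjugate
under $G$.
\end{lem}
\begin{proof}
Write $\Der(A)=\mathfrak c\oplus\mathfrak m$, where $\mathfrak c$ is the centralizer
of $\tor$ and $\mathfrak m$ is the sum of the other weight spaces. The semisimple
part of any $Y\in\mathfrak c$ commutes with $\tor$, so it lies in $\tor$. Hence
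$\tor$ is the set of diagonalizable elements of $\mathfrak c$, and $\ad\,Y$ is
nilpotent on $\mathfrak c$. Let $\mathfrak c^\circ$ be the open set of those
$Y\in\mathfrak c$ such that $\ad\,Y$ is invertible on $\mathfrak m$. It contains
some $Y_0\in\tor$. For $Y\in\mathfrak c^\circ$, the generalized kernel of $\ad\,Y$
is $\mathfrak c$. So $Y$ determines $\tor$.

The morphism $G\times\mathfrak c^\circ\to\Der(A)$,
$(\psi,Y)\mapsto\psi Y\psi^{-1}$, has differential $(X,Y)\mapsto[X,Y_0]+Y$ at
$(1,Y_0)$. This is onto, because $\mathfrak m\subseteq\Lie(G)$. So the image of
the morphism contains a dense open set. The images attached to two maximal tori
therefore meet, and a common element shows that the tori are conjugate.
\end{proof}

\begin{prop}\label{prop:conj}
The maximal tori of $\Der(A)$ are conjugate under $\Aut(A)$ in each of the
following cases:
\begin{enumerate}
\item[(a)] $p=0$, or ($C_1$) holds, or ($C_2$) holds;
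\item[(b)] $Q$ has no oriented cycles and satisfies ($H$);
\item[(c)] $Q$ has no oriented cycles and $A$ is monomial.
\end{enumerate}
\end{prop}
\begin{proof}
In all cases $\Der(A)$ preserves $\rr$, by Lemma~\ref{lem:rad}. Let $\tor$ be a
maximal torus and let $X$ have weight $\lambda\neq0$. For (a) and (b) we show that
$\Exp(sX)$ is multiplicative for all $s\in k$. It is invertible for $s$ in an open
neighbourhood of $0$, so $X\in\Lie(G)$ and Lemma~\ref{lem:chev} applies. We use
the following remark.
\begin{enumerate}
\item[($*$)] Let $V$ be a subquotient of $A$ of dimension $n$, stable under $\tor$
and $X$. If $p=0$ or $n<p$, then $X^n=0$ on $V$.
\end{enumerate}
Indeed, $X$ shifts weights by $\lambda$, and $V$ cannot have $n+1$ distinct
weights.

(a) By ($*$) applied to the spaces $e_yAe_x$, we have $X^d=0$. We apply
Lemma~\ref{lem:exp} to $sX$, with $W=A$ and $m$ the multiplication. Since
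$X\cdot m=0$, this gives $\Exp(sX)*m=m$. The lemma applies at once if $p=0$ or
($C_1$) holds. Under ($C_2$), refine the radical filtration of $Ae_x$ to a
composition series on whose factors $X$ vanishes. Left multiplications preserve
this series, which has length less than $p$. So $X^l(a\,X^jb)=0$ for
$j+l\geqslant p$, which is condition (c) of the lemma.

(b) We may assume $p>0$. Fix a presentation $\nu$. We claim that
\[
X^{h(u)+1}\nu(u)=0\quad\text{for every path $u$ with }h(u)\leqslant p-2.
\]
By the Leibniz rule and the additivity of $h$, the claim for a path follows from
the claim for its arrows. For an arrow $\alpha\colon x\to y$ we use induction on
$h(\alpha)$. Let $q$ be the number of arrows from $x$ to $y$. By
Lemma~\ref{lem:depth} we have $q\leqslant h(\alpha)+1<p$, so $X^q$ kills
$e_y(\rr/\rr^2)e_x$ by ($*$). Thus $X^q\nu(\alpha)$ is a combination of elements
$\nu(u)$, with $u$ parallel to $\alpha$ and of length at least $2$. These paths
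satisfy $h(u)\leqslant h(\alpha)-q$, so $X^{h(\alpha)-q+1}$ kills each $\nu(u)$.
This proves the claim.

Now let $vu$ be a path, and set $a=\nu(v)$ and $b=\nu(u)$. We have
\[
\Exp(sX)(a)\,\Exp(sX)(b)-\Exp(sX)(ab)
=\sum_{\substack{0<i,j<p\\ i+j\geqslant p}}\frac{s^{i+j}}{i!\,j!}\,X^i(a)X^j(b).
\]
If $h(v)=0$ or $h(u)=0$, then $X$ kills $a$ or $b$. Otherwise ($H$) gives
$h(u)+h(v)<p$. Then both depths are at most $p-2$, and in each term $i>h(v)$ or
$j>h(u)$. In all cases the sum vanishes.

(c) We show that $\Lie(G)=\Der(A)$. A monomial presentation grades $A$, and hence
$\Der(A)$, by $\mathbb Z^{Q_1}$. The derivations of degree $0$ are tangent to the
dilatations, which preserve a monomial ideal. A bypass $(\alpha,u)$ is determined
by $u-\alpha\in\mathbb Z^{Q_1}$, since $\alpha$ does not occur in $u$. So a
homogeneous derivation $X$ of non zero degree kills every arrow but one, say
$\alpha$. No path contains $\alpha$ twice, so $X(a)X(b)=0$ for all $a,b\in A$.
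Hence $1+sX$ is multiplicative and $X\in\Lie(G)$.
\end{proof}

\section{Non conjugate maximal diagonalizable subalgebras}

In this section $p>0$ and, except in Example~\ref{ex:witt}, $Q$ has no oriented
cycles. Call a presentation $\nu$ \emph{separating} if, for every bypass
$(\alpha,u)$, there is $\chi\colon Q_1\to k^+$ such that $\Ker(\nu)$ is
$\chi$-homogeneous and $\chi(\alpha)\neq\chi(u)$.

\begin{lem}\label{lem:sep}
If $A$ has two separating presentations with non isomorphic fundamental groups,
then ($i$) and ($ii$) fail and $\Gamma$ has at least two sources.
\end{lem}
\begin{proof}
Let $\nu$ be separating. Then $\alpha\not\sim_\nu u$ for every bypass, so
$\sim_\nu$ is a source. For $\alpha\colon x\to y$, the weight space of $\tor_\nu$
in $e_yAe_x$ which contains $\nu(\alpha)$ is the line $k\nu(\alpha)$. So $\tor_\nu$
is its own centralizer, and $\im(\theta_\nu)$ is maximal.

Let $\mu$ be any presentation with $\im(\theta_\mu)=\im(\theta_\nu)$. Then
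$\tor_\mu=\tor_\nu$. Each $\mu(\beta)$ is a weight vector outside $\rr^2$, so it has
the weight of some parallel arrow $\nu(\alpha)$ and is proportional to it. Thus
$\mu$ and $\nu$ differ by a dilatation and a permutation of parallel arrows, and
$\pi_1(\mu)\simeq\pi_1(\nu)$.

Finally, up to an inner automorphism, any automorphism of $A$ permutes the $e_x$.
After relabelling by an automorphism of $Q$, it therefore maps $\im(\theta_\nu)$
to some $\im(\theta_{\nu'})$ with $\pi_1(\nu')\simeq\pi_1(\nu)$. The three
assertions follow.
\end{proof}

We obtain such pairs by grading switching, a technique from the theory of modular
Lie algebras (see \cite{AM}).

\begin{lem}\label{lem:switch}
Let $Q'$ be a subquiver of $Q$, and grade $kQ'$ by a map
$\omega\colon Q'_1\to\mathbb Z$. Let $X$ be a derivation of $kQ'$ of degree $1$
which kills the trivial paths and satisfies $X^p=0$. Let $\Phi$ be the
automorphism of $kQ'$ given on arrows by $\Phi(\alpha)=\Exp(X)(\alpha)$. Let $I'$
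be a homogeneous admissible ideal of $kQ'$. Assume that:
\begin{enumerate}
\item[(a)] $\omega(u)\not\equiv\omega(\alpha)$ modulo $p$ for every bypass
$(\alpha,u)$ of $Q'$;
\item[(b)] $X(I')\subseteq I'$ and $\Phi(I')\neq I'$.
\end{enumerate}
Let $I$ be the ideal of $kQ$ generated by $I'$. Then $kQ/I$ has two separating
presentations with non isomorphic fundamental groups.
\end{lem}
\begin{proof}
On the arrows outside $Q'$, extend $\omega$ and $X$ by zero and $\Phi$ by the
identity. Then $I$ is admissible, $\omega$-homogeneous and stable under $X$. Let
$\nu\colon kQ\to kQ/I$ be the projection and let $\mu=\nu\Phi$, with kernel
$J=\Phi^{-1}(I)$. Since $I\cap kQ'=I'$, we have $J\neq I$.

Let $D$ be the derivation $u\mapsto\omega(u)u$ of $kQ$. For an arrow $\alpha$,
\[
D\Phi(\alpha)=\sum_{n<p}\frac{\omega(\alpha)+n}{n!}X^n(\alpha)
=\Phi D(\alpha)+X\Phi(\alpha),
\]
because $X^p=0$. Hence $\Phi^{-1}(D-X)\Phi=D$. As $D-X$ preserves $I$, the
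derivation $D$ preserves $J$. So both $I$ and $J$ are homogeneous for $\omega$
modulo $p$, which separates the bypasses of $Q'$. Both ideals are generated by
elements of $kQ'$, so they are also homogeneous for the indicator function of any
arrow outside $Q'$. These functions separate the remaining bypasses. Thus $\nu$
and $\mu$ are separating.

Since $\Phi-1$ raises $\omega$, the lowest $\omega$-component of any element of
$J$ lies in $I$. These components span $I$, because $\dim I=\dim J$. Consequently
$I$ is $\chi$-homogeneous whenever $J$ is, and ${\sim_I}\subseteq{\sim_J}$. Also
$J$ is not $\omega$-homogeneous, for otherwise $J=I$. So $\omega$ defines a
homomorphism $\pi_1(\nu)\to\mathbb Z$ which does not factor through the quotient
$\pi_1(\mu)$. Therefore
$\dim\Hom(\pi_1(\mu),\mathbb Q)<\dim\Hom(\pi_1(\nu),\mathbb Q)<\infty$.
\end{proof}

The smallest case of the next construction, with $p=2$, is an example of Le Meur
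(\cite[Sect.~3]{L1}).

\begin{prop}\label{prop:nec}
If ($H$) fails, then there exist $Q'$, $\omega$, $X$ and $I'$ as in
Lemma~\ref{lem:switch}.
\end{prop}
\begin{proof}
There are a path $w=vu$ and integers $i,j\geqslant1$ with $i+j=p$,
$i\leqslant h(u)$ and $j\leqslant h(v)$. Choose chains of lengths $i$ and $j$
starting at $u$ and $v$. Together they form a chain starting at $w$, whose $s$-th
substitution replaces $\alpha_s$ by $u_s$ for $1\leqslant s\leqslant p$. Let
$Q^{(s)}$ be the subquiver formed by $w,u_1,\dots,u_s$, and let $Q'=Q^{(p)}$.

A substitution removes no vertex from a path, and a path of $Q$ repeats no vertex.
So the inner vertices of $u_s$ are not in $Q^{(s-1)}$. Neither are the arrows of
$u_s$; when $u_s$ is an arrow, this follows from the definition of a chain. In
particular, $\alpha_t$ can occur in $u_s$ only if $t>s$.

Let $X(\alpha_s)=u_s$, and let $X$ and $\omega$ vanish on the other arrows of $Q'$.
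Define $\omega(\alpha_s)=\omega(u_s)-1$ by descending induction on $s$. Then $X$
has degree $1$, and $\omega\leqslant0$ on all paths. Each substitution raises
$\omega$ by $1$, and the last path of the chain contains no $\alpha_s$. So
$\omega(u)=-i$ and $\omega(v)=-j$. Every arrow $\alpha$ of $Q'$ occurs in a path of
one of the two chains, hence $-p<\omega(\alpha)\leqslant0$. Thus the derivation
$X^p$ kills the arrows, and $X^p=0$.

\emph{Condition (a).} We claim that, in every bypass of $Q^{(s)}$, one of the two
paths is obtained from the other by one or more of the first $s$ substitutions.
There is no bypass in $Q^{(0)}$. Consider a bypass of $Q^{(s)}$ which is not in
$Q^{(s-1)}$. The inner vertices of $u_s$ meet no other arrow of $Q^{(s)}$. So one
of the two paths, say $b$, contains $u_s$, and the other, say $a$, lies in
$Q^{(s-1)}$. Let $\bar b$ be the path $b$ with $u_s$ replaced by $\alpha_s$. One of
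$a$ and $\bar b$ is an arrow. If $\bar b$ equals $a$ or is obtained from $a$, we
are done. Otherwise, by induction, $a$ is obtained from $\bar b$. Substitutions do
not shorten paths, so $\bar b$ is an arrow and $\bar b=\alpha_s$. This is
impossible, since none of the first $s-1$ substitutions applies to $\alpha_s$.
This proves the claim. The degrees of the two paths of a bypass of $Q'$ are
therefore distinct integers in $(-p,0]$, and (a) follows.

\emph{Condition (b).} Let $I'$ be the span of $w,Xw,\dots,X^{p-1}w$. The path $w$
goes from a source of $Q'$ to a sink of $Q'$, so $I'$ is an ideal. It is
admissible and stable under $X$. It is homogeneous and concentrated in negative
degrees, since $\omega(w)=-p$.

If $a$ is a path of $Q'$ with $n_a:=-\omega(a)<p$, then $X^{n_a}a\neq0$. This
follows by induction on $n_a$, and then on the length. For $a=\alpha_s$ we have
$X^{n_a}a=X^{n_a-1}u_s$. For $a=bc$ we have
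$X^{n_a}a=\binom{n_a}{n_b}X^{n_b}(b)X^{n_c}(c)$, because no path has positive
degree. Now the component of degree $0$ of $\Phi(w)$ is the product of the
elements $X^{n_\alpha}(\alpha)/n_\alpha!$ over the arrows $\alpha$ of $w$. It is
non zero, so $\Phi(w)\notin I'$.
\end{proof}

The next proposition shows that ($C_1$) and ($C_3$) are optimal, by means of a
single algebra for each prime.

\begin{prop}\label{prop:sharp}
Let $d$ be the least integer such that $3d>2p+1$. There is an algebra whose quiver
has neither oriented cycles nor multiple arrows, whose largest Cartan entry is
$d$, such that $\rr^{p+3}=0$, and to which Lemma~\ref{lem:sep} applies.
\end{prop}
\begin{proof}
Note that $2\leqslant d\leqslant p$. Let
\[
f(t)=\prod_{|r|\leqslant p-d}(t-r)=t\,g(t)\in k[t].
\]
Then $\deg f=2(p-d)+1<d$ and $g(0)\neq0$. Let $V=k[\xi,\eta]/(\xi^d,\eta^d)$.
Define a linear form $\lambda$ on $V$, zero outside degree $p$, by
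$\lambda(\xi^i\eta^{p-i})=(-1)^if(i)$. It is well defined, since $f(i)=0$ when
$d\leqslant i\leqslant p$ or $0\leqslant i\leqslant p-d$. It kills $(\xi+\eta)^dV$,
since $\deg f<d$. Hence
\[
K=\{r\in V\ |\ \lambda((\xi+\eta)^nr)=0\text{ for all }n\geqslant0\}
\]
is a graded subspace of codimension at most $d$, stable under multiplication by
$\xi+\eta$. It contains $1$ and all forms of degree greater than $p$. Wilson's
theorem gives $i!\,(p-i)!=(-1)^ii$ in $k$ for $0<i<p$. Also
$\sum_{i\in\mathbb F_p}g(i)=0$, since $\deg g\leqslant p-2$. Therefore
\[
\lambda\bigl(\Exp(\xi)\Exp(\eta)\bigr)=\sum_{i=1}^{p-1}\frac{f(i)}{i}
=\sum_{i=1}^{p-1}g(i)=-g(0)\neq0,
\]
and $\Exp(\xi)\Exp(\eta)\notin K$.

Let $Q$ have vertices $x_0,\dots,x_{d-1},z,y_{d-1},\dots,y_0$ and arrows
\[
a_i\colon x_i\to z,\quad b_i\colon z\to y_i\quad(0\leqslant i<d),\qquad
c_i\colon x_{i-1}\to x_i,\quad c'_i\colon y_i\to y_{i-1}\quad(0<i<d).
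\]
Identify $e_{y_0}kQe_{x_0}$ with $V$, by letting the path
$c'_1\cdots c'_jb_ja_ic_i\cdots c_1$ correspond to $\xi^i\eta^j$. Let $I$ be
spanned by the elements $r\in e_{y_j}kQe_{x_i}$, for all $i$ and $j$, such that
$c'_1\cdots c'_j\,r\,c_i\cdots c_1\in K$. This is an admissible ideal, because
$c_i$ is the only arrow ending at $x_i$ and $c'_j$ is the only arrow starting at
$y_j$. It is homogeneous for the length $\omega$.

Let $A=kQ/I$. Each $e_{y_j}Ae_{x_i}$ embeds in $V/K$. The other Cartan entries are
at most $d$, with equality for $e_zAe_{x_0}$. A path of length at least $p+3$ goes
from some $x_i$ to some $y_j$ and extends to a monomial of degree greater than
$p$. So $\rr^{p+3}=0$.

Let $X(a_i)=a_{i+1}c_{i+1}$ and $X(b_i)=c'_{i+1}b_{i+1}$ for $i<d-1$, and let $X$
kill the other arrows. Then $X$ has degree $1$ and $X^p=0$. It acts on $V$ as
multiplication by $\xi+\eta$, so it preserves $I$. We have $b_0a_0=1\in K$, whereas
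$\Phi(b_0a_0)=\Exp(\xi)\Exp(\eta)\notin K$. Finally, in any bypass $(\alpha,u)$ the
length of $u$ lies between $2$ and $d\leqslant p$. So Lemma~\ref{lem:switch}
applies with $Q'=Q$.
\end{proof}

\begin{ex}\label{ex:witt}
The optimality of ($C_2$) is classical. For $A=k[t]/(t^p)$ we have
$\HH^1(A)=\Der(A)$. Each of the derivations $t\,\partial_t$ and
$(1+t)\partial_t$ has $p$ distinct eigenvalues and spans its own centralizer, so
each spans a maximal torus. Only the first one preserves $\rr$, so these tori are
not conjugate. This also shows that loops cannot be allowed in ($C_3$).
\end{ex}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}

\begin{proof}[Proof of the positive statements]
Assume one of the hypotheses of Theorem~\ref{thm1}(a) or of Theorem~\ref{thm2}. By
Lemma~\ref{lem:rad}, the Lie algebra $\Der(A)$ preserves $\rr$. Its maximal tori
are conjugate under $\Aut(A)$ by Proposition~\ref{prop:conj}, except possibly
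under ($C_3$). In that case, choose $\nu$ with ${\sim_\nu}={\sim_0}$ as in
Proposition~\ref{prop:univ}. A maximal torus $\tor$ defines a grading, for which
some $\psi\nu$ is homogeneous. So $\tor\subseteq\psi\tor_\nu\psi^{-1}$, and equality
holds by maximality. In every case, Lemma~\ref{lem:red} now gives ($i$) and ($ii$).

Suppose that $Q$ has no multiple arrows and that $p$ is suitable.
Proposition~\ref{prop:univ} provides the least homotopy relation $\sim_0$ and its
universal property. This proves ($iii$) if $Q$ has oriented cycles. If it has
none, then $\sim_0$ is a source of $\Gamma$. Let $\sim_\mu$ be any source. By
Proposition~\ref{prop:univ}, some presentation with homotopy relation $\sim_0$ is
homogeneous for the $\mu$-grading. Lemma~\ref{lem:source} then gives
${\sim_\mu}={\sim_0}$. So ($iii$) holds.
\end{proof}

\begin{proof}[Proof of the negative statements]
Theorem~\ref{thm1}(b) follows from Proposition~\ref{prop:nec} and
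Lemmas~\ref{lem:switch} and~\ref{lem:sep}. Proposition~\ref{prop:sharp} and
Example~\ref{ex:witt} show that ($ii$) can fail as soon as one of the three bounds
of Theorem~\ref{thm2} is exceeded by one.
\end{proof}

\end{document}
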